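\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}{\medskip\noindent\textsc{Remark.}}{\medskip}

\renewcommand{\phi}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\STIT}{\textsf{STIT}}
\newcommand{\AGT}{\mathit{AGT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Eq}{\mathit{eq}}
\newcommand{\Suc}{\mathit{suc}}
\newcommand{\Zero}{\mathit{zero}}
\newcommand{\Same}{\mathit{same}}
\newcommand{\Ne}{\mathit{ne}}

\title{Ladders of coalitions and the complexity of group \STIT\ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

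\begin{document}
\maketitle

\begin{abstract}
Balbiani, Herzig and Troquard proved that atemporal \STIT\ with at least two individual agents is NEXPTIME-complete. We determine exactly which families of coalitions can take the place of the individuals in this theorem. We also classify all union-stable families: such a family is either undecidable or $k$-NEXPTIME-complete, where $k$ is the height of the tallest `ladder' it contains. With $n$ agents, every decidable family is in $\lfloor n/2\rfloor$-NEXPTIME, and this bound is attained. Without union-stability deterministic classes appear as well: for each $k\geq4$ some family is $k$-EXPTIME-complete. The results hold for the Chellas and the deliberative operators alike.
\end{abstract}

\tableofcontents

\section{Introduction}

In \STIT\ theory \cite{BPX01} an agent sees to it that $\phi$ when her current choice guarantees $\phi$. The same can be said of a coalition, whose choice is the intersection of the choices of its members \cite{Hor01}. Since agents choose independently, the operators of overlapping coalitions interact, and the cost of reasoning depends on which coalitions the language may mention. The closest earlier results are the following.

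\begin{itemize}
\item Balbiani, Herzig and Troquard \cite{BHT08} treat individual agents. Satisfiability is NP-complete for one agent and NEXPTIME-complete for two or more.
\item Herzig and Schwarzentruber \cite{HS08} allow all coalitions. Satisfiability is then undecidable from three agents on.
\item Schwarzentruber \cite{Sch12} extends NEXPTIME-completeness to the individuals together with the grand coalition, and further to certain lattices of coalitions. For nested coalitions he obtains NP-completeness when the number of agents is fixed, and PSPACE-completeness when it is not.
\end{itemize}

These works give sufficient conditions for membership in NEXPTIME. We give a necessary and sufficient one, and find a strict hierarchy of decidable fragments beyond it. Both come from a configuration of coalitions that we call a ladder (Section~\ref{sec:background}). We prove a small model theorem (Section~\ref{sec:upper}) and show that a ladder of height $k$ causes $k$-NEXPTIME-hardness (Section~\ref{sec:lower}). The two bounds meet for all union-stable families. For arbitrary families they give the exact range of the theorem of \cite{BHT08} and the optimal bound in terms of the number of agents (Section~\ref{sec:complexity}). It is then natural to expect that ladders determine the complexity of every decidable family. We show that they do not, and that there are families complete for deterministic classes.

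\section{Group \STIT\ with restricted coalitions}\label{sec:background}

\subsection{Language}

Let $\AGT$ be a countable set of agents. A \emph{coalition} is a finite subset of $\AGT$. A \emph{family} is a set $\C$ of coalitions that contains $\emptyset$ and is closed under intersection. Its language is
\[\phi ::= p\mid\lnot\phi\mid(\phi\land\phi)\mid[J]\phi\qquad(J\in\C).\]
We write $\pos J$ for $\lnot[J]\lnot$. Historic necessity $\Box$ is $[\emptyset]$, and $\Diamond$ is its dual. As $[I\cap J]\phi\eqv[I][J]\phi$ will be valid, closing a finite set of coalitions under intersection does not change its complexity.

The satisfiability problem for this language is $\SAT(\C)$. Its inputs are assumed to be formulas of the language, so algorithms need not test membership in $\C$. Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The classes $k$-EXPTIME and $k$-NEXPTIME refer to time $\exp_k(n^{O(1)})$; thus $0$-NEXPTIME is NP. Reductions run in polynomial time.

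\subsection{Semantics}

In a BT+AC model \cite{BPX01}, each agent $i$ has at each moment $w$ a partition $\mathit{Choice}^w_i$ of the set $H_w$ of histories through $w$. Any selection of one cell for each agent has a nonempty intersection. Atoms are evaluated at pairs $w/h$ with $h\in H_w$. The formula $[J]\phi$ holds at $w/h$ iff $\phi$ holds at $w/h'$ for all $h'\in H_w$ that lie, for every $i\in J$, in the same cell of $\mathit{Choice}^w_i$ as $h$.

We use a product presentation of this semantics, in the spirit of \cite{HS08}. Let $V$ be a finite set containing the agents of the formula at hand, and let $V^*=V\cup\{*\}$, where $*$ is new. A \emph{product model} is a nonempty set of worlds $X=\prod_{i\in V^*}X_i$ with a valuation. We write $x_J$ for the restriction of $x$ to $J$, and $x\sim_Jy$ if $x_J=y_J$. The classes of $\sim_J$ are the \emph{$J$-classes}, and $[J]\phi$ holds at $x$ iff $\phi$ holds throughout the $J$-class of $x$.

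\begin{lemma}
A formula is satisfiable in a BT+AC model iff it is satisfiable in a product model.
\end{lemma}

\begin{proof}
Given a moment $w$, take $X_i=\mathit{Choice}^w_i$ and $X_*=H_w$. Let $\pi(x)$ be a history of $H_w$ lying in all the cells $x_i$, $i\in V$, chosen to be $x_*$ whenever possible. Then $\pi$ maps the $J$-class of $x$ onto the joint choice of $J$ at $w/\pi(x)$. Pulling back the valuation therefore preserves all formulas. Conversely, turn a product model into a root with one leaf for each world. At the root, agent $i\in V$ chooses the coordinate $x_i$. All other choices are vacuous.
\end{proof}

From now on models are product models. To \emph{declare} an atom $p$ \emph{on $J$} is to impose $\Box(p\imp[J]p)$, which says that the value of $p$ depends only on $x_J$.

\subsection{Cycles and ladders}

The \emph{trace} of a coalition on a set of agents is its intersection with that set.

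\begin{definition}
A \emph{cycle} of length $m\geq3$ consists of distinct agents $v_1,\dots,v_m$ and coalitions $C_1,\dots,C_m$ whose traces on these agents are
\[\{v_1,v_2\},\ \{v_2,v_3\},\ \dots,\ \{v_m,v_1\}.\]
A \emph{triangle} is a cycle of length $3$. A family without cycles is \emph{acyclic}.
\end{definition}

This is the usual $\beta$-acyclicity of hypergraphs; see \cite{Bra14}.

\begin{definition}
A \emph{ladder} of height $k\geq1$ consists of $2k$ distinct agents $a_1,\dots,a_k,b_1,\dots,b_k$ and coalitions $A,B,E_1,\dots,E_{k-1}$ with the following traces on these agents:
\[A:\ \{a_1,\dots,a_k\},\qquad B:\ \{b_1,\dots,b_k\},\qquad E_i:\ \{a_1,\dots,a_i,b_1,\dots,b_i\}.\]
The \emph{height} of a family is the supremum of the heights of its ladders, and is $0$ if it has none.
\end{definition}

A ladder of height $1$ is a pair of incomparable coalitions. The coalitions $\{1,2\},\{2,3\},\{3,4\}$ form a ladder of height $2$.

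A family is \emph{union-stable} if it contains $I\cup J$ whenever it contains $I$ and $J$ and $I\cap J\neq\emptyset$. This is a standard assumption on feasible coalitions in cooperative game theory \cite{ABBL00}. By distributivity it survives closure under intersection. It holds for the individuals, for every family closed under union, and for the connected sets of a communication graph.

\section{Small models}\label{sec:upper}

A \emph{lattice} on a finite set $V$ is a family $\Lat$ of subsets of $V$ with $V\in\Lat$. We write $\cl(Y)$ for the least member containing $Y$. The \emph{lower covers} of $E\in\Lat$ are the maximal members properly contained in $E$. The lattice is \emph{binary} if no member has more than two lower covers. In that case each member is the closure of at most two agents, one outside each lower cover, so $|\Lat|\leq|V|^2+1$.

\begin{definition}
An \emph{arm} of length $k$ from $a$ away from $b$ is a sequence of agents $a=a_1,\dots,a_k$ such that $b\notin\cl(a_1)$ and, for $1\leq i<k$,
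\[b\notin\cl(a_i,a_{i+1})\qquad\text{and}\qquad a_{i+1}\notin\cl(b,a_1,\dots,a_i).\]
The \emph{reach} of $\Lat$ is the largest $k$ such that some two agents have arms of length $k$ away from each other. It is $0$ if there is no such pair.
\end{definition}

We shall eliminate coalitions from the largest to the smallest. When a coalition is removed, its two lower covers exchange information through their intersection, as in the semijoin algorithm of \cite{Yan81}. Each exchange may cost an exponential. We charge it to the cheaper side, and show that the costs can accumulate only along two opposite arms. The modular sum in Step~1 below is a familiar device from coalition logic \cite{Pau02}.

\begin{lemma}\label{lem:small}
Fix $k$. Let $\Lat$ be a binary lattice on $V$ of reach at most $k$, and let $\phi$ be a satisfiable formula of its language. Then $\phi$ has a model with at most
\[\bigl(\exp_k((|\phi|+|V|+2)^{c})\bigr)^{(|V|+2)^3}\]
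worlds, where $c$ depends only on $k$.
\end{lemma}

\begin{proof}
Add $V^*$ to $\Lat$. Its only lower cover is $V$, and the reach is unchanged.

\medskip\noindent\emph{Clauses.}
We use first-order logic without equality, with one sort and one variable $x_i$ for each $i\in V^*$. A \emph{letter} is a predicate symbol that has a \emph{home} $S\in\Lat$ and is only ever applied to $x_S$. For members $S\subseteq E$ of $\Lat$, a \emph{clause} with \emph{source} $S$ and \emph{scope} $E$ is a sentence
\[\forall x_S\,\exists x_{E\setminus S}\ \theta,\]
where $\theta$ is a Boolean combination of letters whose homes are contained in $E$. The clause is \emph{universal} if $S=E$, and is a \emph{demand} otherwise. The \emph{items at $E$} are the demands of scope $E$ and the letters occurring in clauses of scope $E$. The \emph{place} of an item is its source or its home.

Take a letter $P_\psi$ for each subformula $\psi$ of $\phi$, with home $J$ if $\psi=[J]\chi$ and home $V^*$ otherwise. The initial clauses have scope $V^*$. The universal ones state the Boolean truth conditions and the implications $P_{[J]\chi}\imp P_\chi$. The demands are
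\[\forall x_J\exists x_{V^*\setminus J}(P_\chi\imp P_{[J]\chi})\qquad\text{and}\qquad\exists x_{V^*}P_\phi.\]
The models of these clauses are exactly the product models in which $\phi$ holds somewhere, with $P_\psi$ interpreted by $\psi$.

Every letter and demand will have a \emph{level}, which is $0$ for the initial ones. A rewritten demand is identified with the original. We maintain the following invariant.

\begin{quote}
(I) If an item at $E$ has level $j$ and place $S$, then for all $a\in S$ and $b\in E\setminus S$ there is an arm of length $j+1$ from $a$ away from $b$.
\end{quote}

For $j=0$ this holds because $\cl(a)\subseteq S$. We now eliminate the nonempty members $E$ of $\Lat$, each after all its proper supersets. When $E$ is reached, letters with home $E$ occur only in clauses of scope $E$.

\medskip\noindent\emph{Step 1: removing the letters with home $E$.}
Let $U$ be the conjunction of the matrices of the universal clauses of scope $E$. Let the demands of scope $E$ have sources $S_r$ and matrices $\theta_r$, for $1\leq r\leq m$. Put $S_0=E$ and $\theta_0=\top$. Let $\theta'_r$ be the disjunction of all results of substituting truth values for the letters with home $E$ in $U\land\theta_r$. Replace the clauses of scope $E$ by
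\[\forall x_{S_r}\exists x_{E\setminus S_r}\,\theta'_r\qquad(0\leq r\leq m).\]

The old clauses imply the new ones. Conversely, take a model of the new theory, replace $X_i$ by $X_i\times\Z_{m+1}$ for $i\in E$, and pull back the letters. All clauses remain true. At a tuple $x_E$ whose new components sum to $r$, interpret the removed letters so that $U\land\theta_r$ holds, if this is possible. Otherwise make $U$ hold, as $\theta'_0$ allows. For $r\geq1$ the set $E\setminus S_r$ is nonempty, so any witness for $\theta'_r$ can be adjusted to have sum $r$. The old clauses therefore hold. Step~1 clearly preserves (I).

\medskip\noindent\emph{Step 2: removing the scope $E$.}
If one lower cover contains the places of all items at $E$, delete the vacuous quantifiers and make that cover the scope. Otherwise $E$ has two lower covers $A$ and $B$; put $K=A\cap B$. Call an item at $E$ an \emph{$A$-item} if its place is not contained in $B$, and a \emph{$B$-item} if its place is not contained in $A$. Both kinds exist. Let $j$ be the largest level of an $A$-item. Exchanging $A$ and $B$ if necessary, we assume that some $B$-item has level at least $j$.

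Let $u$ range over the valuations of the letters that are $A$-items. We also read $u$ as a conjunction of literals, and write $\theta[u]$ for the result of substituting it in $\theta$. For each $u$, and each demand $r$ that is an $A$-item, introduce letters with home $K$ by
\[\forall x_K\,(Z_u\eqv\exists x_{A\setminus K}\,u),\qquad
\forall x_K\,(Y_{r,u}\eqv\exists x_{B\setminus K}\,\theta'_r[u]).\]
Each definition amounts to a universal clause and a demand with source $K$, both of scope $A$ or both of scope $B$. The new letters and demands receive level $j+1$. Given the definitions, the clauses of scope $E$ are equivalent to the following ones, which replace them:
\begin{align*}
&\textstyle\forall x_B\ \bigwedge_u(Z_u\imp\theta'_0[u]),\\
&\textstyle\forall x_{S_r}\exists x_{B\setminus S_r}\ \bigvee_u(Z_u\land\theta'_r[u])&&\text{if $r\geq1$ and $S_r\subseteq B$},\\
&\textstyle\forall x_{S_r}\exists x_{A\setminus S_r}\ \bigvee_u(u\land Y_{r,u})&&\text{if $r\geq1$ and $S_r\not\subseteq B$}.
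\end{align*}

Old items inherit (I) when the scope shrinks. For the new ones, take an $A$-item of level $j$ and an agent $a\notin B$ in its place. Let $c\in K$ and $d\in B\setminus K$. By (I) there is an arm $a=a_1,\dots,a_{j+1}$ away from $d$. We have $d\notin\cl(c,a)$ since $\cl(c,a)\subseteq A$, and $a\notin\cl(d,c)$ since $\cl(d,c)\subseteq B$. Moreover $\cl(d,a)=E$ contains $c$, so that $\cl(d,c,a_1,\dots,a_i)=\cl(d,a_1,\dots,a_i)$. Hence $c,a_1,\dots,a_{j+1}$ is an arm of length $j+2$ away from $d$. This is (I) at $B$. For (I) at $A$, argue in the same way from an agent $b\notin A$ in the place of a $B$-item of level at least $j$.

These agents $a$ and $b$ have arms of length $j+1$ away from each other. So $j+1\leq k$, and no level ever exceeds $k$.

\medskip\noindent\emph{Counting.}
Let $n_j$ be the number of letters and demands of level at most $j$ in the whole process. Then
\begin{equation}\label{eq:count}
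n_0\leq2|\phi|+1,\qquad n_{j+1}\leq n_j+2|\Lat|(1+n_j)2^{n_j}.
\end{equation}
The final theory is satisfiable and has no variables, so it has a model whose sorts are singletons. Undoing Step~2 does not change the sorts. Undoing Step~1 multiplies their sizes by at most $n_k+1$. We obtain a model of $\phi$ with at most $(n_k+1)^{|\Lat|\cdot|V^*|}$ worlds.
\end{proof}

The next lemma supplies the binary lattices we need.

\begin{lemma}\label{lem:binary}
Let $\Lat$ be an acyclic lattice on $V$ of height $k$.
\begin{enumerate}
\item $\Lat$ is contained in a binary lattice on $V$ of reach at most $\lfloor|V|/2\rfloor$.
\item If $\Lat$ is union-stable or $k\leq1$, then $\Lat$ is contained in a binary lattice on $V$ of reach at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Annex A.1.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first set cycles aside. A tiling argument extends the undecidability result of \cite{HS08} to them.

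\begin{lemma}\label{lem:cycle}
If $\C$ contains a cycle, then $\SAT(\C)$ is undecidable.
\end{lemma}

\begin{proof}
See Annex A.2.
\end{proof}

Now fix a ladder of height $k$ in an acyclic family. Replacing $E_i$ by $E_i\cap\dots\cap E_{k-1}$, we assume $E_1\subseteq\dots\subseteq E_{k-1}$. Put
\[K=A\cap B,\quad A_k=A,\quad B_k=B,\quad A_i=A\cap E_i,\quad B_i=B\cap E_i\quad(i<k).\]
We have $K\subseteq E_i$, since an agent of $K\setminus E_i$ would form a triangle with $a_1$ and $b_1$. For $i<k$ this gives a gluing property:
\begin{quote}
(G) If $y\sim_{A_i}x\sim_{B_i}z$, there is a world $w$ with $w\sim_{E_i}x$, $w\sim_Ay$ and $w\sim_Bz$.
\end{quote}
Indeed, any two of these three requirements agree where they overlap.

Each rung $E_i$ lets us count exponentially further, by using numbers as the digit positions of larger numbers. Such nested counters go back to Stockmeyer \cite{Sto74}; a related use is the lower bound for the fluted fragment in \cite{PST19}. The difficulty here is to make every position occur in every class with the few operators that a ladder provides. For $n\geq1$ put $N_k=2^n$ and $N_i=2^{N_{i+1}}$, so that $N_1=\exp_k(n)$.

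\begin{lemma}\label{lem:counter}
In time polynomial in $n$ one can construct formulas $\Gamma$ and $\Eq_i,\Suc_i,\Zero_i$ $(1\leq i\leq k)$ with the following properties.
\begin{enumerate}
\item Every model of $\Box\Gamma$ carries maps $\alpha_i,\beta_i:X\to\Z_{N_i}$, depending only on $x_{A_i}$ and $x_{B_i}$ respectively, such that $\Eq_i$, $\Suc_i$ and $\Zero_i$ express $\beta_i=\alpha_i$, $\beta_i=\alpha_i+1$ and $\beta_i=0$.
\item In such a model, $\alpha_k$ is given in binary by $n$ atoms. For $i<k$, the map $\alpha_{i+1}$ takes every value on every $A_i$-class, and atoms $p_i$ and $p_i^+$ give the binary digits of $\alpha_i$ and $\alpha_i+1$ in position $\alpha_{i+1}$.
\item $\Box\Gamma$ has a \emph{standard model}, in which $X_{a_i}=X_{b_i}=\Z_{N_i}$, $\alpha_i(x)=x_{a_i}$ and $\beta_i(x)=x_{b_i}$. Its other factors may be chosen freely.
\end{enumerate}
\end{lemma}

\begin{proof}
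See Annex A.3.
\end{proof}

\begin{lemma}\label{lem:hard}
If an acyclic family $\C$ contains a ladder of height $k\geq1$, then $\SAT(\C)$ is $k$-NEXPTIME-hard.
\end{lemma}

\begin{proof}
The following problem is $k$-NEXPTIME-hard. Given a finite set of tiles with horizontal and vertical constraints, a tile $t_0$, and $n$ in unary, decide whether the torus $\Z_N^2$, $N=\exp_k(n)$, has a tiling that uses $t_0$. (See \cite[Section 6.1]{BGG97}; the initial row used there can be built into the tile set.)

Take two copies of $\Box\Gamma$ with disjoint atoms. They yield maps $\alpha,\beta:X\to\Z_N^2$ that depend on $x_{A_1}$ and $x_{B_1}$ respectively. They also yield formulas $e,h,v$ saying that $\beta-\alpha$ is $(0,0)$, $(1,0)$, $(0,1)$. Using atoms declared on $A_1$ and on $B_1$, give each world exactly one $A$-tile and one $B$-tile. Require that somewhere the $A$-tile is $t_0$, and that everywhere:
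\begin{itemize}
\item $\pos{A_1}h\land\pos{A_1}v\land\pos{B_1}e$ holds;
\item if $e$ holds, the two tiles are equal;
\item if $h$ (respectively $v$) holds, the $B$-tile may stand to the right of (respectively above) the $A$-tile.
\end{itemize}
A tiling gives a model: take the product of two standard models and read the tiles at $\alpha$ and $\beta$.

Conversely, consider a $K$-class in which $t_0$ occurs as an $A$-tile. By the first requirement, $\alpha$ and $\beta$ take all values on this class. For any $y,z$ in it there is $w$ with $w\sim_Ay$ and $w\sim_Bz$. By the second requirement, the two tiles are therefore $\tau(\alpha)$ and $\tau(\beta)$ for a single function $\tau$. By the third, $\tau$ is a tiling.
\end{proof}

\section{Complexity}\label{sec:complexity}

\subsection{Union-stable families}

\begin{theorem}\label{thm:stable}
Let $\C$ be a union-stable family over finitely many agents. If $\C$ contains a cycle, then $\SAT(\C)$ is undecidable. Otherwise $\SAT(\C)$ is $k$-NEXPTIME-complete, where $k$ is the height of $\C$. The same holds over infinitely many agents if $1\leq k<\infty$.
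\end{theorem}

\begin{proof}
The lower bounds are Lemmas~\ref{lem:cycle} and~\ref{lem:hard}, and propositional satisfiability for $k=0$. Suppose $\C$ is acyclic. Given $\phi$, let $V$ be the set of its agents. The traces of $\C$ on $V$, together with $V$, form an acyclic union-stable lattice of height at most $k$. By Lemmas~\ref{lem:binary}(2) and~\ref{lem:small}, if $\phi$ is satisfiable then it has a model of size $\exp_k(|\phi|^{O(1)})$. For $k\geq1$ this only uses $|V|\leq|\phi|$; for $k=0$ it uses that $|V|$ is bounded. It remains to guess a model of that size and evaluate $\phi$ in it.
\end{proof}

\begin{corollary}\label{cor:graph}
Let $G$ be a finite graph on at least two agents, and let $\C$ be the family generated by its connected sets. If $G$ is a disjoint union of paths, the longest of which has $m$ vertices, then $\SAT(\C)$ is $\max(1,\lfloor m/2\rfloor)$-NEXPTIME-complete. Otherwise it is undecidable.
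\end{corollary}

\begin{proof}
Three neighbours of one vertex give a triangle of $\C$, and so do three vertices on a circuit of $G$. If there are neither, $G$ is a union of paths and $\C$ consists of their intervals. It is acyclic, because the two intervals through the leftmost agent of a cycle would have comparable traces. Consecutive vertices $a_k,\dots,a_1,b_1,\dots,b_k$ carry a ladder of height $k$, and two singletons form one of height $1$. Finally, a ladder of height at least $2$ lies within one component.
\end{proof}

The NEXPTIME-completeness theorem of \cite{BHT08} corresponds to graphs without edges.

\subsection{Arbitrary families}

We can now say exactly how far that theorem extends.

\begin{theorem}\label{thm:nexp}
For every family $\C$, the problem $\SAT(\C)$ is in NEXPTIME iff $\C$ contains neither a triangle nor a ladder of height $2$. In that case it is NEXPTIME-complete as soon as $\C$ has two incomparable members. In the opposite case it is $2$-NEXPTIME-hard or undecidable.
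\end{theorem}

\begin{proof}
Three consecutive coalitions of a cycle of length at least $4$ form a ladder of height $2$. So a family without the two configurations is acyclic and has height at most $1$. Lemma~\ref{lem:binary}(2) covers this case, and the upper bound follows as in Theorem~\ref{thm:stable}. The lower bounds are Lemmas~\ref{lem:cycle} and~\ref{lem:hard}. By the nondeterministic time hierarchy theorem, no $2$-NEXPTIME-hard problem is in NEXPTIME.
\end{proof}

Both obstructions consist of just three coalitions, and no unproved separation of complexity classes is involved.

\begin{theorem}\label{thm:agents}
Let $|\AGT|=n$. Whenever $\SAT(\C)$ is decidable, it is in $\lfloor n/2\rfloor$-NEXPTIME. For the family of all intervals of $\{1,\dots,n\}$ it is complete for this class.
\end{theorem}

\begin{proof}
If the problem is decidable, then $\C$ is acyclic by Lemma~\ref{lem:cycle}. Apply Lemmas~\ref{lem:binary}(1) and~\ref{lem:small} to $\C\cup\{\AGT\}$. Hardness is Corollary~\ref{cor:graph}, or propositional satisfiability if $n=1$.
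\end{proof}

In particular, the logic of the finite intervals of $\mathbb N$ is decidable but not elementary. Moreover, Lemmas~\ref{lem:small}, \ref{lem:binary} and~\ref{lem:hard} give matching bounds whenever the height is at most $1$ or equals $\lfloor n/2\rfloor$. This settles all small cases.

\begin{corollary}\label{cor:five}
If $|\AGT|\leq5$ and $\C$ is acyclic of height $k$, then $\SAT(\C)$ is $k$-NEXPTIME-complete.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:five} fails for six agents. The family generated by
\[\{1,2\},\ \{2,3\},\ \{3,4\},\ \{4,5\},\ \{5,6\},\ \{2,3,4,5\}\]
is acyclic and has height $2$. Name the agents $a_3,a_2,a_1,b_1,b_2,b_3$ in order. Put $A=\{1,2,3\}$, $B=\{4,5,6\}$, $E_1=\{3,4\}$ and $E_2=\{2,3,4,5\}$, but take $A_3=\{1,2\}$ and $B_3=\{5,6\}$. Property (G) holds, and the formulas of Lemmas~\ref{lem:counter} and~\ref{lem:hard} mention only coalitions of the family. In the standard model, the atoms declared on $A_3$ depend only on $x_{a_2},x_{a_3}$, and likewise for $B_3$. Both proofs therefore apply unchanged. With Theorem~\ref{thm:agents}, this family is $3$-NEXPTIME-complete.
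\end{remark}

One might still hope that every decidable family over finitely many agents is complete for some class $k$-NEXPTIME. The next theorem refutes this, unless each of the deterministic classes it mentions equals one of the nondeterministic ones.

\begin{theorem}\label{thm:det}
For every $k\geq3$ there is a family $\C_k$ over $4k+2$ agents such that $\SAT(\C_k)$ is $(k+1)$-EXPTIME-complete.
\end{theorem}

\begin{proof}
See Annex A.4.
\end{proof}

\subsection{The deliberative operators}

The deliberative operator $[J\ \mathit{dstit}\!:\phi]$ is defined by $[J]\phi\land\lnot\Box\phi$. In the other direction, $[J]\phi$ is equivalent to $[J\ \mathit{dstit}\!:\phi]\lor\Box\phi$. Following \cite{BHT08}, name each subformula by a fresh atom and place the defining equivalences under $\Box$. This gives polynomial reductions in both directions that introduce no new coalition. All results of this section thus hold for the language with $\Box$ and the deliberative operators of $\C$.

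\section{Conclusion}

We have characterized the families of coalitions whose logic is in NEXPTIME, classified the union-stable families, and found the exact worst-case complexity of a decidable family with $n$ agents.

We have not classified the remaining acyclic families, those of height at least $2$ that have six or more agents and are not union-stable. For them we only have the lower bound given by the height and the upper bound $\lfloor n/2\rfloor$. By Theorem~\ref{thm:det}, a full classification must account for deterministic classes too. We do not know whether further classes occur.

\section*{Annex: Proofs}
\addcontentsline{toc}{section}{Annex: Proofs}

\subsection*{A.1: Proof of Lemma \ref{lem:binary}}

\paragraph{Part 1.}
By the theorem of Brouwer and Kolen \cite{BK80} (see also \cite{Bra14}), an acyclic family on a nonempty finite set has a \emph{nest point}: an agent $v$ such that the members containing $v$ form a chain.

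We show by induction on $|V|$ that $\Lat$ is contained in an acyclic binary lattice. The case $V=\emptyset$ is trivial. Let $v$ be a nest point, and extend the traces of $\Lat$ on $V\setminus\{v\}$ to an acyclic binary lattice $\Lat_0$. Add to $\Lat_0$ the members of $\Lat$ that contain $v$. The result is a lattice containing $\Lat$. The lower covers of a member $J\ni v$ are $J\setminus\{v\}$ and the predecessor of $J$ in the chain, if there is one. A nest point is not an agent of any cycle, and a cycle avoiding $v$ would give one in $\Lat_0$. So the result is binary and acyclic.

It remains to see that in an acyclic lattice two arms $a_1,\dots,a_l$ and $b_1,\dots,b_l$, away from $b_1$ and $a_1$ respectively, consist of $2l$ distinct agents. Neither arm has repetitions. The member $F=\cl(a_1,b_1)$ contains no $a_i$ or $b_i$ with $i\geq2$. If the arms met, there would thus be a walk from $a_1$ to $b_1$ whose inner agents are outside $F$, and each of whose steps lies in a member omitting $a_1$ or $b_1$. Take a shortest such walk. It has at least three agents, and the member used for a step contains no further agent of the walk. Together with $F$, these members form a cycle, a contradiction.

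\paragraph{Part 2.}
\emph{The reach of $\Lat$ is at most $k$.} Suppose there are opposite arms as above with $l=k+1$. Some member $A$ contains $a_1,\dots,a_l$ and omits $b_1$. For $l\leq2$ this is part of the definition of an arm. Otherwise $\Lat$ is union-stable, and we take the union of the sets $\cl(a_i,a_{i+1})$. Choose $B$ symmetrically. No $b_j$ with $j\geq2$ belongs to $A$, or else $F,B,A$ would be a triangle on $a_1,b_1,b_j$. Likewise no $a_j$ belongs to $B$. Put $E_1=F$. For $1<i<l$, union-stability provides the member
\[E_i=(A\cap\cl(b_1,a_1,\dots,a_i))\ \cup\ F\ \cup\ (B\cap\cl(a_1,b_1,\dots,b_i)).\]
This is a ladder of height $k+1$, a contradiction.

\medskip
Next we show that $\Lat$ has the following property.
\begin{quote}
(U) For any three lower covers of a member, two of their three pairwise intersections are equal.
\end{quote}
Let $A,B,C$ be distinct lower covers of $E$. Suppose first that $\Lat$ is union-stable. If $A$ meets $B$, then $A\cup B=E$. Then $C$ meets both, so $A\cup C=B\cup C=E$. Agents chosen from $E\setminus A$, $E\setminus B$ and $E\setminus C$ now form a triangle. Hence the three covers are pairwise disjoint.

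Suppose instead that $k\leq1$. As there is no triangle, we may assume $A\cap C\subseteq B$. If $A\cap B$ and $B\cap C$ were incomparable, agents chosen from $A\setminus B$, $(A\cap B)\setminus C$, $(B\cap C)\setminus A$ and $C\setminus B$ would carry a ladder of height $2$. So they are comparable, and the smaller one equals $A\cap C$.

\medskip
\emph{Refining a lattice with property (U).} Let $E$ have at least three lower covers. Choose two of them, $A$ and $B$, with $|A\cap B|$ maximal. By (U) and maximality, $C\cap A=C\cap B$ for every other lower cover $C$. Put $D=A\cup B$; then $C\cap D\subseteq A\cap B$, and $D\neq E$.

If a member $G$ does not contain $E$, then $G\cap E$ lies in a lower cover of $E$, so $G\cap D$ is $G\cap A$ or $G\cap B$. Hence $\Lat'=\Lat\cup\{D\}$ is a lattice. In it the lower covers of $D$ are $A$ and $B$, and $D$ replaces these two among the lower covers of $E$. Nothing changes for other members, since every old member containing $D$ contains $E$. Property (U) persists because $C\cap D=C\cap A$. After finitely many such refinements the lattice is binary.

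It suffices to check that each arm $a_1,\dots,a_l$ away from $b$ in $\Lat'$ is also an arm in $\Lat$. The closures $\cl'(Y)$ and $\cl(Y)$ differ only when $Y$ is contained in $D$ but in neither $A$ nor $B$. They are then $D$ and $E$. So there are two ways to fail.
\begin{itemize}
\item $\cl'(a_i,a_{i+1})=D$ and $b\in E\setminus D$. Then $a_i\notin A\cap B$, so $D$ is the only lower cover of $E$ in $\Lat'$ containing $a_i$. Thus $\cl'(b,a_i)=E$ contains $a_{i+1}$, contrary to the definition of an arm.
\item $\cl'(b,a_1,\dots,a_i)=D$ and $a_{i+1}\in E\setminus D$. As $\cl'(a_i,a_{i+1})$ omits $b$, it lies in a lower cover $C\neq D$ of $E$. Hence $a_i\in A\cap B$. Then $\{b,a_1,\dots,a_{i-1}\}$ is already contained in neither $A$ nor $B$. So $i\geq2$ and $a_i\in D=\cl'(b,a_1,\dots,a_{i-1})$, again contrary to the definition.\qed
\end{itemize}

\subsection*{A.2: Proof of Lemma \ref{lem:cycle}}

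Take a shortest cycle, with indices read modulo $m$. Put $K=\bigcap_iC_i$ and $D_i=C_{i-1}\cap C_i$. Suppose an agent $w\notin K$ lies in at least two of the $C_i$. After a rotation, $w$ belongs to $C_1$ and $C_j$ but not to $C_2,\dots,C_{j-1}$, where $3\leq j\leq m$. If $j<m$, then $w,v_2,\dots,v_j$ carry a shorter cycle. So $w$ lies in exactly two consecutive $C_i$.

Two facts follow for the worlds of any one $K$-class. For $i\neq j$, every $D_i$-class meets every $D_j$-class. And if $y^{i-1}\sim_{D_i}y^i$ for all $i$, then $y^1,\dots,y^m$ can be glued to a world $x$ with $x\sim_{C_i}y^i$ for all $i$.

It is undecidable whether a finite tile set tiles $\Z^2$, or equivalently $\mathbb N^2$ \cite{Ber66}. For $i\in\{1,2,m\}$, use atoms declared on $C_i$ to give each world exactly one tile $T_i$. Declare link atoms $e_i$ on $C_i$ for $2\leq i\leq m$, a link atom $s_2$ on $C_2$, and a link atom $s_m$ on $C_m$. For each link atom $q$ on $C_i$, impose $\Box(\pos{D_i}q\land\pos{D_{i+1}}q)$. Let $e=e_3\land\dots\land e_{m-1}$, and require everywhere:
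\begin{align*}
e\land e_m&\imp T_1=T_2,& e\land s_m&\imp\text{$T_1$ may stand to the right of $T_2$},\\
e_2\land e&\imp T_1=T_m,& s_2\land e&\imp\text{$T_1$ may stand above $T_m$}.
\end{align*}

Given a tiling $\tau$ of $\Z^2$, let the coordinate $z_i$ of $v_i$ range over $\Z$. Read $e_i$ as $z_i=z_{i+1}$, $s_m$ as $z_1=z_m+1$, and $s_2$ as $z_2=z_3+1$. Put $T_1=\tau(z_1,z_2)$, $T_2=\tau(z_3,z_2)$ and $T_m=\tau(z_1,z_m)$. This is a model.

Conversely, work in one $K$-class of a model, and start with any $D_1$-class $\xi_0$. From $\xi_n$, follow witnesses of $e_m,\dots,e_3$ to a $D_3$-class $\zeta_n$. From there follow witnesses of $e_3,\dots,e_{m-1},s_m$ to a $D_1$-class $\xi_{n+1}$. Symmetrically, define $D_2$-classes $\eta_l$ by following $e_2,\dots,e_{m-1}$ and then $e_{m-1},\dots,e_3,s_2$. Choose $y_{n,l}\in\xi_n\cap\eta_l$ and put $\tau(n,l)=T_1(y_{n,l})$.

Let $z\in\eta_l\cap\zeta_n$. Gluing $y_{n,l}$, $z$ and the witnesses between $\xi_n$ and $\zeta_n$ shows $T_2(z)=\tau(n,l)$. Gluing $y_{n+1,l}$, $z$ and the witnesses between $\zeta_n$ and $\xi_{n+1}$ shows that $\tau(n+1,l)$ may stand to the right of this tile. The vertical constraint follows symmetrically, so $\tau$ tiles $\mathbb N^2$.\qed

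\subsection*{A.3: Proof of Lemma \ref{lem:counter}}

We proceed downwards from $i=k$. Declare $n$ atoms on $A_k$ and $n$ atoms on $B_k$. They define $\alpha_k$ and $\beta_k$, and the three formulas are propositional.

Let $i<k$, and write $\alpha,\beta,\Eq,\Suc,\Zero$ for the objects with index $i+1$. Declare fresh atoms $m,p,p^+$ on $A_{i+1}$ and $m',q,q^+$ on $B_{i+1}$. Here $p,p^+$ are the atoms $p_i,p_i^+$ of the statement. With $\oplus$ for exclusive or, let $\mathit{twin}$ be
\[[E_i]\Bigl(\bigl(\Eq\imp(p\eqv q)\land(p^+\eqv q^+)\bigr)\land
\bigl(\Suc\imp((q\oplus q^+)\eqv(\Zero\lor(p\land\lnot p^+)))\bigr)\Bigr).\]
Add to $\Gamma$ the declarations and the conjuncts
\begin{gather}
\pos{E_i}(m\land\Eq)\ \land\ \pos{E_i}(m'\land\Eq),\tag{C1}\\
\pos{A_i}[E_i](m\land m'\imp\Suc)\ \land\ \pos{B_i}[E_i](m\land m'\imp\Eq),\tag{C2}\\
\pos{A_i}\mathit{twin}\ \land\ \pos{B_i}\mathit{twin}.\tag{C3}
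\end{gather}

\paragraph{All positions occur.}
Let $M(x)$ be the set of values of $\alpha$ at the $m$-worlds of the $A_i$-class of $x$. Let $M'(x)$ be the set of values of $\beta$ at the $m'$-worlds of its $B_i$-class. Both are nonempty by (C1). If $[E_i](m\land m'\imp\Suc)$ holds at $x$, then by (G) they have the form $\{t\}$ and $\{t+1\}$. If $[E_i](m\land m'\imp\Eq)$ holds at $x$, they are equal singletons. By (C2) they are thus always singletons. Using the two halves of (C2) alternately, we see that $M$ and $M'$ run through all singletons on each $K$-class.

Given $x$ and $t$, choose $y\sim_Kx$ with $M'(y)=\{t\}$, and then $w$ with $w\sim_Ax$ and $w\sim_By$. By (C1) some $w'\sim_{E_i}w$ satisfies $m'\land\Eq$. Then $w'\sim_{A_i}x$ and $\alpha(w')=\beta(w')=t$. So $\alpha$ takes every value on every $A_i$-class. Symmetrically, $\beta$ takes every value on every $B_i$-class.

\paragraph{Digits are well defined.}
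Suppose $\mathit{twin}$ holds at $x$. Let $y\sim_{A_i}x\sim_{B_i}z$ with $\alpha(y)=\beta(z)$. By (G), the values of $p,p^+$ at $y$ are those of $q,q^+$ at $z$. Since all positions occur on both sides, $p$ and $p^+$ are functions of $\alpha$ on the $A_i$-class of $x$, and $q$ and $q^+$ are the same functions of $\beta$ on its $B_i$-class. By the second half of $\mathit{twin}$, these two binary strings differ in position $t$ iff $t=0$ or they have the digits $1$ and $0$, respectively, in position $t-1$. Hence the second string represents the successor of the first modulo $N_i$.

By (C3) this applies to every $A_i$-class and every $B_i$-class. Let $\alpha_i$ and $\beta_i$ be the numbers with digits $p$ and $q$. By (G), we may take
\[\Eq_i=[E_i](\Eq\imp(p\eqv q)),\quad\Suc_i=[E_i](\Eq\imp(p^+\eqv q)),\quad\Zero_i=[B_i]\lnot q.\]

\paragraph{The standard model.}
Interpret the digit atoms as intended. Let $m$ hold iff $x_{a_{i+1}}\equiv x_{a_i}$ modulo $N_{i+1}$, and likewise for $m'$. This makes sense because $N_{i+1}$ divides $N_i$. Then (C1) holds because $a_{i+1},b_{i+1}\notin E_i$. The first half of (C2) is witnessed by setting $x_{b_i}=x_{a_i}+1$. Its second half and (C3) are witnessed by making $x_{a_i}$ and $x_{b_i}$ equal.\qed

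\subsection*{A.4: Proof of Theorem \ref{thm:det}}

The agents are $a$, $b$ and those of the two rows
\[c_k,\dots,c_1,\bar c_1,\dots,\bar c_k\qquad\text{and}\qquad d_k,\dots,d_1,\bar d_1,\dots,\bar d_k.\]
Let $P_i$ and $Q_i$ consist of the agents with index at most $i$ in the first and second row. Put $E=R_2=\{c_1,a,b,d_1\}$, and $R_i=E\cup P_i\cup Q_i$ for $3\leq i\leq k$. The members of $\C_k$ are:
\begin{itemize}
\item all intervals of either row, including $\emptyset$;
\item $\{a\}$, $\{b\}$, $\{c_1,a\}$, $\{a,b\}$, $\{b,d_1\}$, $E$, $E\cup\{c_2\}$ and $E\cup\{d_2\}$;
\item $R_i$, $R_{i-1}\cup P_i$ and $R_{i-1}\cup Q_i$, for $3\leq i\leq k$.
\end{itemize}
This is a lattice. The member $E$ has the three lower covers $\{c_1,a\}$, $\{a,b\}$ and $\{b,d_1\}$. Every other member has at most two.

\begin{lemma}
$\SAT(\C_k)$ is in $(k+1)$-EXPTIME.
\end{lemma}

\begin{proof}
Write $e_j$ for any quantity bounded by $\exp_j(|\phi|^{O(1)})$. We shall use only $e_k$ letters and clauses. Matrices are stored as truth tables, so that all rewritings take time $e_{k+1}$.

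\medskip\noindent\emph{Outside $E$.}
Run the elimination of Lemma~\ref{lem:small} on $V^*$ and on all members not contained in $E$. Recall that new items have level one more than the smaller of the maximal levels on the two sides. By downward induction on $i\geq3$, the items at $R_i$ have level at most $k-i$, and the new items are as follows, with symmetric entries for the second row.
\[
\begin{array}{llll}
\text{eliminated}&\text{lower covers}&\text{new place}&\text{level at most}\\\hline
R_i&R_{i-1}\cup P_i,\ R_{i-1}\cup Q_i&R_{i-1}&k-i+1\\
R_{i-1}\cup P_i\ \ (i\geq4)&P_i,\ R_{i-1}&P_{i-1}&k-i+1\\
E\cup P_3&P_3,\ E\cup\{c_2\}&\{c_1,c_2\}&k-2\\
E\cup\{c_2\}&\{c_1,c_2\},\ E&\{c_1\}&k-1
\end{array}
\]
In the two middle lines we use that the $P_i$-items were already items at $R_i$.

Within a row, an item with place $S$ has level at most $k-w(S)$, where $w(S)$ is the largest index in $S$ and $w(\emptyset)=0$. This is true of the items in the table and of those of level $0$. It is preserved when an interval is split: one endpoint has an index larger than $w(K)$, where $K$ is the intersection of the two covers, and this endpoint belongs to the place of every item on its side.

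By (\ref{eq:count}) there are thus $e_k$ letters and demands in all. Of these, $e_{k-1}$ have place $\{c_1\}$ or $\{d_1\}$, and $e_{k-1}$ are items at $E$. The letters at $E$ are of three kinds: $e_{k-2}$ letters that have level $0$ or home $E$, \emph{left} letters of positive level with home $\{c_1\}$, and \emph{right} letters of positive level with home $\{d_1\}$. No clause of scope $E$ contains both a left and a right letter, because the former arrive only from $E\cup\{c_2\}$ and the latter only from $E\cup\{d_2\}$.

\medskip\noindent\emph{Eliminating $E$.}
Apply Step~1. Distinguishing cases on the letters of the first kind, we write each $\theta'_r$ as a disjunction of $e_{k-1}$ formulas
\[\lambda(x_{c_1},x_a)\land\mu(x_a,x_b)\land\rho(x_b,x_{d_1}).\]
For each disjunct of each demand, introduce letters with home $\{a\}$ or $\{b\}$ for
\[\exists x_{c_1}\lambda,\qquad\exists x_{d_1}\rho,\qquad\exists x_a(\mu\land\exists x_{c_1}\lambda),\qquad\exists x_b(\mu\land\exists x_{d_1}\rho),\]
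defining the last two in terms of the first two. As in Step~2, each demand can now be rewritten so that its scope is a lower cover containing its source. This adds only $e_{k-1}$ letters and demands.

For the universal clause, let $u$ and $v$ range over the valuations of those letters of $\theta'_0$ whose homes contain $c_1$ and $d_1$, respectively. Introduce $e_k$ letters by $Z_u(x_a)\eqv\exists x_{c_1}u$ and $Z'_v(x_b)\eqv\exists x_{d_1}v$. Replace the clause by
\[\textstyle\forall x_a\forall x_b\ \bigwedge_{u,v}(Z_u\land Z'_v\imp\theta'_0[u,v]).\]

Next eliminate $\{c_1,a\}$, $\{b,d_1\}$, $\{c_1\}$ and $\{d_1\}$, taking $\{c_1\}$ and $\{d_1\}$ as the side $A$ in Step~2. These sides have $e_{k-1}$ items. So $e_k$ letters and demands are added, all with place $\emptyset$. Finally apply Step~1 to $\{a,b\}$. Only letters of level $0$ have this home, so the resulting universal clause has the matrix
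\[\textstyle\Theta=\bigvee_w\Bigl(\Theta_w\land\bigwedge_{u,v}(Z_u\land Z'_v\imp\theta'_0[u,v,w])\Bigr),\]
where $w$ takes $e_1$ values. The formulas $\Theta_w$ and $\theta'_0[u,v,w]$ involve $e_{k-1}$ letters altogether, none of which is a $Z_u$ or a $Z'_v$.

\medskip\noindent\emph{Deciding the remaining theory.}
Try all $e_{k+1}$ valuations of the letters with home $\emptyset$. Only unary letters of the sorts $a$ and $b$ are left. To falsify $\Theta$ is to fix the $e_{k-1}$ letters just mentioned and, for each $w$ with $\Theta_w$ true, to make true some $Z_u\land Z'_v$ for which $\theta'_0[u,v,w]$ is false. So $\lnot\Theta$ is a disjunction of $e_k\cdot(e_k)^{e_1}=e_k$ formulas $\sigma(x_a)\land\tau(x_b)$. Therefore $\forall x_a\forall x_b\Theta$ holds iff for each of these either $\forall x_a\lnot\sigma$ or $\forall x_b\lnot\tau$ holds. Try all $e_{k+1}$ ways of choosing.

Every sentence is now universal with one variable, or of the form $\forall\exists$, or existential. A \emph{type} is a valuation of the letters of one sort; there are $e_{k+1}$ types. Start from the types that satisfy the universal sentences. Repeatedly delete a type that has no remaining witness for some $\forall\exists$ sentence. A type realized in a model is never deleted. So there is a model iff the surviving types, taken as elements, form a structure with nonempty sorts that satisfies the existential sentences. The whole procedure is deterministic and takes time $e_{k+1}$.
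\end{proof}

\begin{lemma}
$\SAT(\C_k)$ is $(k+1)$-EXPTIME-hard.
\end{lemma}

\begin{proof}
All requirements below are imposed under $\Box$. Each row carries a ladder of height $k$, with the unbarred agents as its side $A$. Apply Lemma~\ref{lem:counter} to both rows. Write $\alpha_i,p_i,p_i^+$ for the numbers and digits of the agents $c_i$, and $\delta_i,r_i$ for the counterparts of $\alpha_i,p_i$ in the second row. Add $\pos{\{c_1\}}\Suc_1\land\pos{\{\bar c_1\}}\Eq_1$ and its counterpart. Then $\alpha_1$ and $\delta_1$, which depend only on $x_{c_1}$ and $x_{d_1}$, take all values in $\Z_N$, where $N=\exp_k(n)$.

\medskip\noindent\emph{Certifying inequality.}
Let $\Same_k$ be a propositional formula for $\alpha_k=\delta_k$. For $3\leq i<k$ put
\[\Same_i=[R_i](\Same_{i+1}\imp(p_i\eqv r_i)).\]
Varying $x_{c_{i+1}}$ and $x_{d_{i+1}}$ alone produces all digit positions, so $\Same_i$ expresses $\alpha_i=\delta_i$. Declare $f$ on $E\cup\{c_2\}$ and $g$ on $E\cup\{d_2\}$, and put
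\[\Ne=\pos E(f\land g)\land[E]\bigl(f\land g\imp(p_1\oplus r_1)\land(\Same_3\imp(p_2\eqv r_2))\bigr).\]
Suppose $\Ne$ holds at $x$, and let $y\sim_Ex$ satisfy $f\land g$. Varying $y_{c_3}$ and $y_{d_3}$ preserves $f$, $g$, $\alpha_2$ and $\delta_2$, and shows that $\alpha_2(y)=\delta_2(y)$. The digits of $\alpha_1$ and $\delta_1$ in this position differ. Thus $\Ne$ implies $\alpha_1\neq\delta_1$.

In the standard model we can make the converse hold as well. Let $f$ say that $\alpha_1\neq\delta_1$ and that $x_{c_2}$ is the least position in which they differ, and let $g$ say the same of $x_{d_2}$. With fresh atoms for $f,g$, and with $p_1^+$ in place of $p_1$, we get a formula $\Ne^+$ that is related in the same way to $\alpha_1+1\neq\delta_1$.

\medskip\noindent\emph{Simulating a machine.}
By \cite{CKS81}, $(k+1)$-EXPTIME equals alternating space $\exp_k(n^{O(1)})$. Build the input into an alternating machine that always halts, and let it start on a blank circular tape of $N$ cells. Configurations are words over an alphabet $\Sigma$ that records the state in the scanned cell. Each has two successors, and a halting configuration is its own successor. Cell $t$ of the $j$th successor is a function $F_j$ of the cells $t-1,t,t+1$. The machine accepts iff there is a set $\mathcal S$ of configurations that contains the initial one, no rejecting one, a successor of each member, and both successors of each universal member.

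Give each world exactly one triple $\ell=(\ell_{-1},\ell_0,\ell_1)\in\Sigma^3$ by atoms declared on $\{c_1,a\}$, and one triple $\ell'$ by atoms declared on $\{b,d_1\}$. Put
\begin{align*}
\mathit{copy}&=[\{a,b\}]\bigl((\Ne\lor\ell=\ell')\land(\Ne^+\lor(\ell'_{-1}=\ell_0\land\ell'_0=\ell_1))\bigr),\\
\mathit{next}_j&=\pos{\{a\}}[\{a,b\}](\Ne\lor\ell'_0=F_j(\ell))\qquad(j=0,1).
\end{align*}
We require:
\begin{itemize}
\item $\pos{\{a\}}\mathit{copy}\land\pos{\{b\}}\mathit{copy}$;
\item $\mathit{next}_0\lor\mathit{next}_1$, and $\mathit{next}_0\land\mathit{next}_1$ if $\ell_0$ records a universal state;
\item $\ell_0$ does not record a rejecting state;
\item $\Diamond[\{a\}]\iota$, where $\iota$ says that $\ell_0$ is the scanned cell of the initial configuration if $[\{c_1\}]\lnot p_1$ holds (that is, if $\alpha_1=0$), and is blank otherwise.
\end{itemize}

If the machine accepts, take the standard model with $X_a=X_b=\mathcal S$. Let $\ell$ be the three cells of $x_a$ around $x_{c_1}$, and $\ell'$ the three cells of $x_b$ around $x_{d_1}$. All requirements hold.

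Conversely, take any model. Every pair of values of $(\alpha_1,\delta_1)$ occurs in every $\{a,b\}$-class. The formula $\Ne$ is false where $\alpha_1=\delta_1$, and $\Ne^+$ is false where $\alpha_1+1=\delta_1$. By the first requirement, each $x_a$ therefore determines a circular word whose three cells around $\alpha_1$ are $\ell$. Each $x_b$ likewise determines a word, and the same set of words arises on both sides. The formula $\mathit{next}_j$ implies that this set contains the image under $F_j$ of the word of $x_a$. By the other requirements, the configurations among these words form a set $\mathcal S$ as above, so the machine accepts.
\end{proof}

\end{document}
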